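\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\Span}{\langle}{\rangle}
\newcommand{\cat}{\ensuremath{\operatorname{CAT}(0)}}
\newcommand{\VH}{\ensuremath{\mathcal{VH}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Free anti-tori and Wise's power alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

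\begin{abstract}
We construct a free anti-torus: a compact non-positively curved square complex~$X$, and two elements of $\pi_1X$ whose axes span a flat plane, but which generate a non-abelian free group. This free group is moreover a retract of $\pi_1X$.

Anti-tori are the configurations on which ping-pong proofs of Wise's power alternative for square complexes break down. To our knowledge, this is the first pair of elements spanning an anti-torus for which the alternative is shown to hold.

The main tool is a realisation theorem. An automatic colouring of $\Z^2$, in an odd base, can be drawn on a flat with periodic axes in a compact non-positively curved $\mathcal{VH}$-complex if and only if its rows and columns are periodic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Wise asked whether any two elements $a,b$ of a \cat\ group have powers $a^n,b^n$, with $n\ge1$, that commute or generate a non-abelian free group \cite[Question~2.7]{Bestvina}. This property is called the \emph{power alternative}. It holds for right-angled Artin groups \cite{Baudisch}, for free-by-cyclic groups and many Artin groups by work of Hagen--Martin--Sartori \cite{HMS}, and for a class of hierarchically hyperbolic groups by work of Oh--Park \cite{OhPark}. It fails for a \cat\ group of Leary--Minasyan \cite{LearyMinasyan}.

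The usual way to produce the free group is to let $a$ and $b$ play ping-pong, using the divergence of their axes. For square complexes this approach meets an obstacle discovered by Wise \cite{WiseThesis,WiseCSC}. Let $X$ be a compact non-positively curved space, and suppose that $a,b\in\pi_1X$ have axes which cross at the base point inside an isometrically embedded plane of $\widetilde X$. If no non-zero powers of $a$ and $b$ commute, we say that they span an \emph{anti-torus}. Following Bridson--Wise \cite[Definition~9.1]{BridsonWise}, the anti-torus is \emph{free} if $\Span{a,b}$ is a free group. Since powers of $a$ and $b$ span the same plane, the following question asks whether the power alternative can hold for even one such pair.

\begin{question}\label{q:free}
Does there exist a free anti-torus?
\end{question}

Many anti-tori have been constructed, for instance in \cite{WiseCSC,Rattaggi,JanzenWise} and very recently in \cite{CapraceVast}. As far as we know, none has been proved to be free. Rattaggi investigated the question in quaternionic lattices, where he found a relation in the anti-torus given by $1+2i$ and $1+4k$ and left the existence of free anti-tori open \cite{Rattaggi}. The combination theorem for actions on trees in \cite{HMS} avoids the issue by assuming a \emph{stabilisation property}, which anti-tori violate. A negative answer to Question~\ref{q:free} would have made every group with an anti-torus a counterexample to the power alternative.

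\subsection{A free anti-torus}
We answer Question~\ref{q:free} positively. Recall that a \emph{\VH-complex} is a square complex whose edges are divided into horizontal and vertical ones, the two kinds alternating around each square.

\begin{thmintro}[existence of free anti-tori]\label{thmintro:free}
There exist a compact non-positively curved \VH-complex $X$, and elements $a,b\in\pi_1X$ represented by a horizontal and a vertical loop respectively, such that:
\begin{enumerate}
\item $a$ and $b$ span an anti-torus;
\item $a$ and $b$ freely generate a free group of rank two;
\item $\Span{a,b}$ is a retract of $\pi_1X$.
\end{enumerate}
\end{thmintro}

In particular, $\Span{a,b}$ is undistorted, and $\pi_1X$ acts on a tree in which $a$ and $b$ are independent loxodromic elements. This action has to be built by hand. On the tree that comes with the \VH-structure, the pair is in the case that the ping-pong arguments of \cite[Section~3]{HMS} cannot treat:

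\begin{corintro}\label{corintro:stabilisation}
In Theorem~\ref{thmintro:free}, let $T$ be the tree dual to the hyperplanes of $\widetilde X$ that cross horizontal edges. Then $a$ is loxodromic on $T$, and every segment of its axis is fixed pointwise by a non-trivial power of $b$, but no such power fixes a ray of the axis. In particular, the action on $T$ does not have the stabilisation property.
\end{corintro}

Free anti-tori also lie above all the previously known anti-tori of \VH-complexes. We call a cubical local isometry $\R^2\to Y$ a \emph{flat with periodic axes} if its restrictions to the two coordinate axes are periodic.

\begin{corintro}\label{corintro:lift}
Every flat with periodic axes in a compact non-positively curved \VH-complex $Y$ factors as $\R^2\to X\to Y$, where $X$ is a compact non-positively curved \VH-complex, $X\to Y$ is a cubical map, and $\R^2\to X$ lifts to a free anti-torus.
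\end{corintro}

Our construction does not produce a product of two trees, and we do not decide whether a lattice in such a product can contain a free anti-torus. Nor do we prove the power alternative for all pairs of elements of $\pi_1X$; see Section~\ref{sec:applications}.

\subsection{Drawing automatic colourings on flats}
Caprace--Vast exhibited anti-tori whose tilings are automatic, in the sense that a finite automaton computes the tile at $(x,y)$ from the digits of $x$ and $y$ \cite{CapraceVast}. Our main tool goes in the opposite direction. We say that a colouring $c\colon\Z^2\to A$ is \emph{drawn on} a flat $\psi\colon\R^2\to X$ if $c(z)$ depends only on the image of the square $z+[0,1]^2$.

\begin{thmintro}[realisation]\label{thmintro:realisation}
Let $p\ge3$ be odd, and let $c$ be a $p$-automatic colouring of $\Z^2$. The following are equivalent:
\begin{enumerate}
\item every row and every column of $c$ is periodic;
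\item $c$ can be drawn on a flat with periodic axes in a compact non-positively curved \VH-complex.
\end{enumerate}
\end{thmintro}

The periods in (1) may be unbounded. Non-positive curvature corresponds to four-way determinism of a set of Wang tiles, as in work of Kari--Papasoglu \cite{KariPapasoglu}. The closest earlier result that we know is due to Le Gloannec--Ollinger, who enforced $2\times2$ substitutions by four-way deterministic tiles \cite{LeGloannecOllinger}. As in these works and in Robinson's \cite{Robinson}, we store information about large scales on sparse rows and columns. The additional requirement here is that the axes be periodic, although each axis is crossed by lines of every scale.

To deduce Theorem~\ref{thmintro:free}, we retract $\Z^2$ onto a self-similar tree containing both coordinate axes. Reading the steps of paths in this tree gives a Lipschitz map from $\Z^2$ to a free group, which sends the coordinate axes to the axes of the two generators. The increments of this map form a colouring to which Theorem~\ref{thmintro:realisation} applies. They therefore descend to a compact complex, where they define a homomorphism from its fundamental group to the free group. Group-valued invariants of tilings of this kind go back to Conway--Lagarias \cite{ConwayLagarias}.

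\subsection{Organisation of this paper}
Section~\ref{sec:preliminaries} relates labellings of the square grid to \VH-complexes, and recalls what we need about automatic sets. We prove Theorem~\ref{thmintro:realisation} in Section~\ref{sec:realisation}, and Theorem~\ref{thmintro:free} in Section~\ref{sec:retraction}. Section~\ref{sec:applications} contains the proofs of the two corollaries and some questions.

\section{Preliminaries on labellings and automatic sets}\label{sec:preliminaries}

In this section, we reduce the construction of square complexes, and of homomorphisms defined on their fundamental groups, to a combinatorial problem in the plane.

\subsection{Labellings and square complexes}
We give $\R^2$ its standard square structure, and let $e_1,e_2$ be the standard basis. For $z=(x,y)\in\Z^2$, let $h(z)$ be the oriented edge from $z$ to $z+e_1$, and let $v(z)$ be the oriented edge from $z$ to $z+e_2$. The square $Q(x,y)=z+[0,1]^2$ has bottom side $h(x,y)$, top side $h(x,y+1)$, left side $v(x,y)$ and right side $v(x+1,y)$.

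\begin{defi}[deterministic labelling]
A \emph{labelling} is a map $\lambda$ from the edges of the grid to a finite set, such that no label is used for both a horizontal and a vertical edge. The \emph{tile} of a square is the quadruple of labels of its sides.
\begin{enumerate}
\item We say that $\lambda$ is \emph{deterministic} if, for each of the four corners, the tile of a square is determined by the labels of the two sides meeting at that corner.
\item We say that $\lambda$ has \emph{$P$-periodic axes} if the sequences $x\mapsto\lambda(h(x,0))$ and $y\mapsto\lambda(v(0,y))$ both have period $P$.
\end{enumerate}
\end{defi}

Let $X_\lambda$ be the quotient of $\R^2$ in which edges with the same label, and squares with the same tile, are identified by translation. It is a compact connected \VH-complex, which we base at the image of the origin. If $\lambda$ has $P$-periodic axes, then $[0,P]\times\{0\}$ and $\{0\}\times[0,P]$ map to loops in $X_\lambda$. We denote their homotopy classes by $a$ and $b$.

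\begin{lem}[from labellings to flats]\label{lem:complex}
Let $\lambda$ be deterministic. Then $X_\lambda$ is non-positively curved, and the quotient map lifts to an isometric embedding $\R^2\to\widetilde X_\lambda$. If $\lambda$ has $P$-periodic axes, then the coordinate axes are sent to axes of $a$ and $b$.
\end{lem}

\begin{proof}
The link of a vertex of $X_\lambda$ is a bipartite graph, whose vertices are ends of edges and whose edges are corners of squares. The two ends joined by a corner specify the labels of the two sides. They also specify which of the four corners it is, since each end is either initial or terminal. Determinism thus says that links have no multiple edges. So links have girth at least $4$, and $X_\lambda$ is non-positively curved.

The link of a vertex of the grid maps to a cycle through four distinct ends. This cycle has length $2\pi$ in a graph with no shorter cycle, so it is isometrically embedded. Hence $\R^2\to X_\lambda$ is a local isometry, and it lifts to an isometric embedding \cite[Proposition~II.4.14]{BridsonHaefliger}. The last statement follows from uniqueness of path lifting.
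\end{proof}

Conversely, let $\psi\colon\R^2\to Y$ be a flat in a compact non-positively curved \VH-complex. Label each edge of the grid by its image, viewed as an oriented edge of $Y$. As the links of $Y$ have no multiple edges, two adjacent sides of a square determine the restriction of $\psi$ to that square. So this labelling, which we denote by $\lambda_\psi$, is deterministic.

\begin{lem}[periodicity of rows]\label{lem:rows}
If $\lambda$ is deterministic and has periodic axes, then every row and every column of tiles is periodic.
\end{lem}

\begin{proof}
Suppose that $x\mapsto\lambda(h(x,y))$ has period $M$. By determinism, each of the labels $\lambda(v(nM,y))$ and $\lambda(v(nM+M,y))$ determines the $M$ tiles between these two edges, by a rule independent of $n$. So each term of the sequence $n\mapsto\lambda(v(nM,y))$ determines both of its neighbours. This sequence takes finitely many values, hence it is periodic. The row of tiles above height $y$ is therefore periodic, and so are the labels at height $y+1$. We conclude by induction, arguing in the same way downwards and for columns.
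\end{proof}

\begin{lem}[from increments to homomorphisms]\label{lem:cocycle}
Let $\lambda$ have $P$-periodic axes, let $F$ be a group, and let $u\colon\Z^2\to F$ satisfy $u(0)=1$. Suppose that $u(z)^{-1}u(z+e_1)$ depends only on $\lambda(h(z))$, and that $u(z)^{-1}u(z+e_2)$ depends only on $\lambda(v(z))$. Then there is a homomorphism $\phi\colon\pi_1X_\lambda\to F$ with $\phi(a)=u(P,0)$ and $\phi(b)=u(0,P)$.
\end{lem}

\begin{proof}
The hypothesis assigns an element of $F$ to each oriented edge of $X_\lambda$. Every square of $X_\lambda$ is the image of a square of the grid, so the product around its boundary is trivial. Multiplying along edge loops defines $\phi$, and the products for $a$ and $b$ telescope.
\end{proof}

\subsection{Automatic sets}
Let $p=2q+1\ge3$. Every integer has a unique \emph{balanced expansion} $x=\sum_{i\ge0}x_ip^i$, with digits $x_i\in\{-q,\dots,q\}$ that are eventually zero. Its \emph{truncations} are the integers
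\[
x^{(j)}=\sum_{i\ge j}x_ip^{i-j}.
\]
For points of $\Z^n$, we take digits and truncations coordinatewise.

\begin{defi}[automatic set]
A subset of $\Z^n$ is \emph{$p$-automatic} if there is a finite automaton that decides whether a point $z$ belongs to it by reading the digits $z_k,\dots,z_0$, where any number of leading zeros is allowed. A colouring of $\Z^2$ is \emph{$p$-automatic} if it has finitely many colours and each colour class is $p$-automatic.
\end{defi}

The order in which the digits are read does not affect this definition. The order relation of $\Z$ is $p$-automatic, being lexicographic, and so is the graph of addition, since all carries lie in $\{-1,0,1\}$. Grouping digits in blocks shows that $p$-automatic sets are $p^s$-automatic for every $s\ge1$. We will use the following standard closure property, which goes back to B\"uchi and holds for any coding of a structure by a regular language.

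\begin{thm}[\cite{Buchi,KhoussainovNerode}]\label{thm:buchi}
A subset of $\Z^n$ that is first-order definable from $p$-automatic relations is $p$-automatic.
\end{thm}

\section{Realising automatic colourings}\label{sec:realisation}

In this section, we prove the following more precise form of Theorem~\ref{thmintro:realisation}.

\begin{thm}\label{thm:realisation}
Let $p\ge3$ be odd, and let $c$ be a $p$-automatic colouring of $\Z^2$ whose rows and columns are all periodic. There is a deterministic labelling $\lambda$ with periodic axes such that $c(z)$ is a function of $\lambda(h(z))$, and also a function of $\lambda(v(z))$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thmintro:realisation}]
Theorem~\ref{thm:realisation} and Lemma~\ref{lem:complex} show that (1) implies (2). For the converse, apply Lemma~\ref{lem:rows} to the labelling $\lambda_\psi$ of the given flat $\psi$.
\end{proof}

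For the rest of the section, we fix $c$ as in Theorem~\ref{thm:realisation}. Whenever we say that some data \emph{determine} other data, we mean that they do so by a rule that is independent of the location in the plane.

\subsection{Types}
We first encode the behaviour of $c$ at all scales by a finite set.

\begin{defi}[type]
For $z\in\Z^2$ and $k\ge0$, let $C_k(z)$ be the function $w\mapsto c(p^kz+w)$ on the set of $w\in\Z^2$ with $\|w\|_\infty\le2p^k$. The \emph{type} of $z$ is the sequence $\tau(z)=(C_k(z))_{k\ge0}$.
\end{defi}

\begin{lem}[properties of types]\label{lem:types}
The following hold.
\begin{enumerate}
\item There are finitely many types.
\item If $\|w\|_\infty\le2p-2$, then $\tau(z)$ and $w$ determine $\tau(pz+w)$.
\item The sequences $x\mapsto\tau(x,0)$ and $y\mapsto\tau(0,y)$ are periodic.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a deterministic finite automaton computing $c$, which reads the most significant digit first. The state reached after reading an expansion of $z$ determines $c(p^kz+w)$ for all $k$ and all $\|w\|_\infty<p^k/2$, since these points are obtained by appending $k$ digits. Hence $\tau(z)$ is determined by the states reached at the $25$ points $z'$ with $\|z'-z\|_\infty\le2$.

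(2) If $\|w'\|_\infty\le2p^k$, then $\|p^kw+w'\|_\infty\le2p^{k+1}$ and $C_k(pz+w)(w')=C_{k+1}(z)(p^kw+w')$.

(3) By (1), there is $K$ such that $C_0(z),\dots,C_K(z)$ determine $\tau(z)$. For $z=(x,0)$, these functions involve only finitely many rows of $c$, and these rows have a common period. The other axis is treated in the same way.
\end{proof}

Write a common period of the two sequences in Lemma~\ref{lem:types}(3) as $mr$, where $m$ divides a power of $p$ and $r$ is coprime to $p$. Choose $s\ge1$ with $m\mid p^s$ and $p^s\equiv1\pmod{2r}$. Replacing $p$ by $p^s$ replaces each type by a subsequence, so it preserves this period. From now on we may therefore assume that
\begin{equation}\label{eq:normalisation}
p\equiv1\pmod{2r},\qquad\text{and $\tau$ has period $N\coloneqq pr$ along both axes.}
\end{equation}
We put $q=(p-1)/2$ for this value of $p$, and $P\coloneqq pN$.

Two points of the coordinate axes that are congruent modulo $N$ have the same type. Indeed, this is \eqref{eq:normalisation} if they are on the same axis, and otherwise both are congruent to the origin. The next definition uses this to discard all information along the axes.

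\begin{defi}[reduced type]
A point $z\in\Z^2$ is \emph{standard} if it is congruent modulo $N$ to a point of the coordinate axes that has the same type. The \emph{reduced type} $\rho(z)$ is a fixed new symbol $\circ$ if $z$ is standard, and is $\tau(z)$ otherwise.
\end{defi}

The preceding observation immediately gives:

\begin{lem}\label{lem:reduced}
The reduced type equals $\circ$ on both coordinate axes. Given $z$ modulo $N$, each of $\tau(z)$ and $\rho(z)$ determines the other.
\end{lem}

\subsection{Levels}
Each column and each row of squares will store a reduced type, at a scale given by its level.

\begin{defi}[level]
The \emph{level} $\ell(y)$ of an integer $y$ is the least $l\ge0$ with $y_l\ne q$.
\end{defi}

Passing from $y$ to $y+1$ changes the digits below position $\ell(y)$ from $q$ to $-q$, increases the digit at position $\ell(y)$ by one, and fixes the higher digits. For $j\ge0$, we define the \emph{signed digit} $s_j(y)$ and the \emph{lagged truncation} $t_j(y)$ by
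\[
s_j(y)=(-1)^{\sum_{i<j}(y_i+q)}\,y_j,
\qquad\qquad
t_j(y)=\begin{cases}y^{(j)}-1&\text{if }y_j=-q,\\ y^{(j)}&\text{otherwise.}\end{cases}
\]
Both vanish at $y=0$. For $j<0$, we let $s_j(y)$ be a fixed symbol $*$.

\begin{lem}[taking one step]\label{lem:step}
Let $y\in\Z$ and $j\ge0$.
\begin{enumerate}
\item If $j<\ell(y)$, then $s_j(y)=q$ and $s_j(y+1)=-q$.
\item If $j=\ell(y)$, then $s_j(y)=y_j\ne q$ and $s_j(y+1)=y_j+1\ne-q$.
\item If $j>\ell(y)$, then $s_j(y+1)=-s_j(y)$.
\item If $j\ne\ell(y)$, then $t_j(y+1)=t_j(y)$. If $j=\ell(y)$, then $t_j(y+1)=y^{(j)}+1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $j\le\ell(y)$, the digits below position $j$ are all $q$ for $y$, and all $-q$ for $y+1$. Both signs are then positive, which gives (1) and (2). If $j>\ell(y)$, the digit at position $j$ is unchanged, while $\sum_{i<j}(y_i+q)p^i$ increases by one. As $p$ is odd, the sign changes, which gives (3).

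Statement (4) is clear for $j>\ell(y)$. For $j\le\ell(y)$ we have $(y+1)^{(j)}=y^{(j)}+1$. If $j<\ell(y)$, the digit at position $j$ goes from $q$ to $-q$, so both lagged truncations equal $y^{(j)}$. If $j=\ell(y)$, the new digit is not $-q$, so $t_j(y+1)=y^{(j)}+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:realisation}}
Let $(x,y)\in\Z^2$, and write $k=\ell(x)$ and $l=\ell(y)$. The label of an edge records whether it is horizontal or vertical, together with the following four components.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
 & $\lambda(h(x,y))$ & $\lambda(v(x,y))$\\ \hline
position & $(x,y)\bmod P$ & $(x,y)\bmod P$\\
clock & $\big(s_{k+d}(y)\big)_{-2\le d\le2}$ & $\big(s_{l+d}(x)\big)_{-2\le d\le2}$\\
memory & $\rho\big(x^{(k+1)},\,t_{k+1}(y)\big)$ & $\rho\big(t_{l+1}(x),\,y^{(l+1)}\big)$\\
output & $\tau\big(x,\,t_0(y)\big)$ & $\tau\big(t_0(x),\,y\big)$
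\end{tabular}
\end{center}

The clocks are indexed by $d$, and the levels $k,l$ are not themselves recorded. There are thus finitely many labels, by Lemma~\ref{lem:types}(1). Informally, the clocks allow a column to recognise the rows whose level exceeds its own by exactly one. Its memory changes only at those rows, and both the old and the new value can be computed from the memory of the row.

\begin{lem}[periodic axes]\label{lem:axes}
The labelling $\lambda$ has $P$-periodic axes.
\end{lem}

\begin{proof}
Consider the edge $h(x,0)$. Its position has period $P$. Its clock entry of index $d$ is $*$ if $k+d<0$, and is $0$ otherwise. So the clock depends only on $\min(k,2)$, and hence only on $x$ modulo $p^2$, which divides $P$. Its memory is $\rho(x^{(k+1)},0)=\circ$, by Lemma~\ref{lem:reduced}. Its output is $\tau(x,0)$, which has period $N$. The vertical axis is symmetric.
\end{proof}

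\begin{prop}[determinism]\label{prop:deterministic}
The labelling $\lambda$ is deterministic.
\end{prop}

\begin{proof}
Suppose that we are given a corner of a square $Q(x,y)$, and the labels of the horizontal side and the vertical side at that corner. Write $k=\ell(x)$ and $l=\ell(y)$. The positions on all four sides are clearly determined. We recover the other three components in turn.

\smallskip
\noindent\textbf{Clocks.} Call a clock entry on the bottom or left side \emph{extreme} if it is $*$ or $q$. Call a clock entry on the top or right side \emph{extreme} if it is $*$ or $-q$. Fix $d$ with $\abs d\le2$. Let $\sigma$ be the entry of index $d$ on the given horizontal side, and let $\sigma'$ be the entry of index $-d$ on the given vertical side. Thus $\sigma$ is a value of $s_{k+d}$ at $y$ or $y+1$, and $\sigma'$ is a value of $s_{l-d}$ at $x$ or $x+1$. By Lemma~\ref{lem:step}(1) and~(2):
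\begin{itemize}
\item if $k+d<l$, then $\sigma$ is extreme;
\item if $k+d>l$, then $l-d<k$, so $\sigma'$ is extreme;
\item if $k+d=l$, then neither is extreme.
\end{itemize}
The given labels therefore decide, for each $\abs d\le2$, whether $l=k+d$.

This determines the clock on the other horizontal side. An entry $*$ is the same on both sides. Any other entry of index $d$ increases by one from bottom to top if $l=k+d$, and changes sign otherwise. Both rules can be run in either direction. The clock on the other vertical side is determined symmetrically.

\smallskip
\noindent\textbf{Memories.} By symmetry, it suffices to treat the horizontal sides. We know whether $l=k+1$. If $l\ne k+1$, then the bottom and top memories are equal, by Lemma~\ref{lem:step}(4), and one of them is given.

Suppose that $l=k+1$. The bottom and top memories are $\rho(z_-)$ and $\rho(z_+)$, where
\[
z_-=\big(x^{(k+1)},\,t_{k+1}(y)\big),\qquad z_+=\big(x^{(k+1)},\,y^{(k+1)}+1\big).
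\]
Since $\ell(x)\ne k+2$, Lemma~\ref{lem:step}(4) shows that the left and right memories are both equal to $\rho(z')$, where
\[
z'=\big(t_{k+2}(x),\,y^{(k+2)}\big).
\]
So $\rho(z')$ is given. We claim that the vectors $z_\pm-pz'$, and the classes of $z'$ and $z_\pm$ modulo $N$, are determined.

The clocks contain $s_k(x),s_{k+1}(x),s_{k+2}(x)$ and $s_{k+1}(y),s_{k+2}(y)$. The digits of an integer below its level all equal $q$, so they do not affect the signs. We can thus recover successively the digits $x_k,x_{k+1},x_{k+2}$, and likewise $y_{k+1},y_{k+2}$. Let $\delta=1$ if $x_{k+2}=-q$ and $\delta=0$ otherwise, and define $\delta'$ in the same way from $y_{k+1}$. Then
\[
z_--pz'=(x_{k+1}+\delta p,\ y_{k+1}-\delta'),\qquad z_+-pz'=(x_{k+1}+\delta p,\ y_{k+1}+1).
\]
These vectors are determined, and their supremum norms are at most $p+q\le2p-2$.

Next, $x=p^kx^{(k)}+(p^k-1)/2$, so $x^{(k)}\equiv x\pmod r$ by \eqref{eq:normalisation}. Similarly $y^{(k+1)}\equiv y\pmod r$. Using $x^{(j)}=x_j+px^{(j+1)}$, and the same identity for $y$, we obtain
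\[
x^{(k+2)}\equiv x-x_k-x_{k+1},\qquad y^{(k+2)}\equiv y-y_{k+1}\pmod r.
\]
Modulo $p$, these two truncations are $x_{k+2}$ and $y_{k+2}$. The position gives $x$ and $y$ modulo $r$, and $r$ is coprime to $p$. Hence $z'=(x^{(k+2)}-\delta,\,y^{(k+2)})$ is determined modulo $N$, and so are $z_\pm$. This proves the claim.

We now pass from $\rho(z')$ to $\tau(z')$ by Lemma~\ref{lem:reduced}, from $\tau(z')$ to $\tau(z_\pm)$ by Lemma~\ref{lem:types}(2), and from $\tau(z_\pm)$ to $\rho(z_\pm)$ by Lemma~\ref{lem:reduced} again.

\smallskip
\noindent\textbf{Outputs.} Again it suffices to treat the horizontal sides. The position gives the digits $x_0,x_1,y_0$, and in particular tells us whether $l=0$. If $l\ne0$, the bottom and top outputs are equal, by Lemma~\ref{lem:step}(4).

Suppose that $l=0$. The left memory, which is now known, is $\rho(z')$ for $z'=(t_1(x),y^{(1)})$. Since $P=pN$, the position determines $z'$ modulo $N$, so we know $\tau(z')$. The two outputs are the types of $(x,t_0(y))$ and $(x,y+1)$. Each of these points has the form $pz'+w$, where
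\[
w\in\{x_0,\,x_0+p\}\times\{y_0-1,\,y_0,\,y_0+1\}
\]
is determined by $x_0,x_1,y_0$. Lemma~\ref{lem:types}(2) gives both outputs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realisation}]
By Lemma~\ref{lem:axes} and Proposition~\ref{prop:deterministic}, it remains to read $c$ from the labels. The colour $c(x,y)$ is the value of $C_0(x,t_0(y))$ at $(0,y-t_0(y))$. The integer $y-t_0(y)\in\{0,1\}$ depends only on $y$ modulo $p$. So the position and the output of $h(x,y)$ determine $c(x,y)$. The same holds for $v(x,y)$, by symmetry.
\end{proof}

\section{Retracting the plane onto a tree}\label{sec:retraction}

In this section, we construct the colouring that yields Theorem~\ref{thmintro:free}. Digits and truncations are now taken in base $3$, and $\abs\cdot$ denotes the $\ell^1$ norm on $\Z^2$. Let $F$ be the free group on two generators $\alpha,\beta$.

\begin{prop}\label{prop:map}
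There is a map $u\colon\Z^2\to F$, with $u(x,0)=\alpha^x$ and $u(0,y)=\beta^y$, such that
\[
c(z)\coloneqq\big(u(z)^{-1}u(z+e_1),\ u(z)^{-1}u(z+e_2)\big)
\]
is a $3$-automatic colouring whose rows and columns are all periodic.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thmintro:free}]
Apply Theorem~\ref{thm:realisation} to the colouring of Proposition~\ref{prop:map}. We obtain a deterministic labelling $\lambda$ with $P$-periodic axes, for some $P\ge1$. By Lemma~\ref{lem:complex}, the complex $X_\lambda$ is non-positively curved, and $a,b$ have axes that cross in an isometrically embedded plane. By Lemma~\ref{lem:cocycle}, there is a homomorphism $\phi\colon\pi_1X_\lambda\to F$ with
\[
\phi(a)=\alpha^P,\qquad\phi(b)=\beta^P.
\]
As $\alpha^P,\beta^P$ satisfy no non-trivial relation, neither do $a,b$. So $a$ and $b$ span a free anti-torus, and $\phi$ restricts to an isomorphism $\Span{a,b}\to\Span{\alpha^P,\beta^P}$.

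By a theorem of M.~Hall \cite{Hall}, the finitely generated subgroup $\Span{\alpha^P,\beta^P}$ is a free factor of a finite-index subgroup $F'\le F$. Let $X$ be the finite cover of $X_\lambda$ with fundamental group $\phi^{-1}(F')$, which contains $a$ and $b$. The composition
\[
\pi_1X\longrightarrow F'\longrightarrow\Span{\alpha^P,\beta^P}\cong\Span{a,b}
\]
is the required retraction.
\end{proof}

The plane $\Pi$ spanned by $a$ and $b$ is also non-periodic, as is required in the definitions of \cite{HMS,CapraceVast}. Indeed, its stabiliser preserves the labels and orientations of edges, so it acts on $\Pi$ by translations. If this action were cocompact, then $a^n$ and $b^n$ would be among these translations for some $n\ge1$, and would commute.

It remains to prove Proposition~\ref{prop:map}.

\subsection{The Vicsek tree}
We use a discrete version of the fractal introduced in \cite{Vicsek}.

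\begin{defi}[Vicsek tree]
Let $D=\{0,\pm e_1,\pm e_2\}$, and let $V$ be the set of points of $\Z^2$ all of whose digits lie in $D$. We regard $V$ as an induced subgraph of the grid.
\end{defi}

The graph $V$ contains both coordinate axes, and its vertex set is the disjoint union of the \emph{stars} $3w+D$, for $w\in V$.

\begin{lem}[geometry of $V$]\label{lem:vicsek}
The graph $V$ is a tree. Writing $d$ for its path metric, the following hold.
\begin{enumerate}
\item For all $v,v'\in V$, we have $\abs{v-v'}\le d(v,v')\le6\abs{v-v'}$.
\item The set $V$ and the graph of the function $d$ are $3$-automatic.
\item The set $V\cap\{(x,y):\abs y<3^n/2\}$ is invariant under translation by $3^ne_1$. The same holds with the coordinates exchanged.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v=3w+e$ and $v'=3w'+e'$, with $w,w'\in V$ and $e,e'\in D$. If $w=w'$, then $v,v'$ are adjacent precisely when exactly one of $e,e'$ is zero. If $w\ne w'$ and $v,v'$ are adjacent, then the identity $3(w'-w)=e-e'+(v'-v)$ forces $w'-w=e=-e'$. So the stars of distinct points $w,w'$ are joined by one edge if $w,w'$ are adjacent, and by none otherwise. By induction on $n$, the points of $V$ with at most $n$ digits span a tree. Hence $V$ is a tree.

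For distinct $v,v'$, let $g(v,v')\in D\smallsetminus\{0\}$ be the first step of the geodesic from $v$ to $v'$. If $w=w'$ and $e\ne e'$, then $d(v,v')=\abs e+\abs{e'}$, and the two first steps depend only on $e,e'$. If $w\ne w'$, put $g=g(w,w')$ and $g'=g(w',w)$. The geodesic from $v$ to $v'$ leaves its first star at $3w+g$, and enters its last star at $3w'+g'$. Therefore
\begin{equation}\label{eq:recursion}
d(v,v')=3d(w,w')+\epsilon(e,g)+\epsilon(e',g'),\qquad\text{where}\quad
\epsilon(e,g)=\begin{cases}0&\text{if }e=0,\\-1&\text{if }e=g,\\1&\text{otherwise.}\end{cases}
\end{equation}
Moreover, $g(v,v')=g$ if $e\in\{0,g\}$, and $g(v,v')=-e$ otherwise.

(1) The first inequality is clear, and so is the second if $\abs{v-v'}\le1$. Otherwise, let $j$ be the largest index with $\abs{v^{(j)}-v'^{(j)}}\ge2$. Then $d(v^{(j+1)},v'^{(j+1)})\le1$. In all cases above we have $d(v,v')+1\le3(d(w,w')+1)$, and iterating this gives $d(v,v')\le2\cdot3^{j+1}$. On the other hand, $\abs{v-3^jv^{(j)}}\le(3^j-1)/2$, and similarly for $v'$. Hence $\abs{v-v'}\ge2\cdot3^j-(3^j-1)>3^j$.

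(2) The set $V$ is automatic by definition. Consider an automaton that reads $v$ and $v'$ from the most significant digit. It remembers either that the two truncations read so far are equal, or the two first steps between them. By the rules above, it can update this finite information with each new pair of digits $e,e'$. Let it write $(0,0)$ while the truncations agree, $(\abs e,\abs{e'})$ at the first disagreement, and $(\epsilon(e,g),\epsilon(e',g'))$ afterwards. It then writes the balanced expansions of two integers $B,B'$, and \eqref{eq:recursion} gives $d(v,v')=B+B'$. So the set of quadruples $(v,v',B,B')$ is automatic, and the graph of $d$ is automatic by Theorem~\ref{thm:buchi}.

(3) If $\abs y<3^n/2$, then $y_i=0$ for $i\ge n$, so that $(x_i,y_i)\in D$ for these $i$. Membership of $(x,y)$ in $V$ thus depends only on $y$ and on the lowest $n$ digits of $x$.
\end{proof}

\subsection{An automatic Lipschitz retraction}
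Lipschitz maps to trees can always be extended. We need an extension given by a formula, so that it inherits automaticity and periodicity, and we use a tree-valued variant of McShane's formula \cite{McShane}. For $z\in\Z^2$ and $w\in V$, let
\[
H_z(w)=\max_{v\in V}\big(d(w,v)-7\abs{z-v}\big).
\]
By Lemma~\ref{lem:vicsek}(1), we have
\begin{equation}\label{eq:bound}
d(w,v)-7\abs{z-v}\le6\abs{z-w}-\abs{z-v}.
\end{equation}
So the maximum exists. Comparing with the term $v=w$ shows that it is attained only at points $v$ with
\begin{equation}\label{eq:maximiser}
\abs{z-v}\le13\abs{z-w}.
\end{equation}

\begin{lem}[unique minimum]\label{lem:minimum}
For every $z\in\Z^2$, there is a vertex $f(z)\in V$ such that
\[
H_z(w)=H_z(f(z))+d(w,f(z))\qquad\text{for all }w\in V.
\]
\end{lem}

\begin{proof}
Since the grid is bipartite, $d(w,v)\equiv\abs{w-v}\pmod2$. Hence $H_z(w)\equiv\abs{w-z}\pmod 2$. As $H_z$ is $1$-Lipschitz on $V$, its values at adjacent vertices differ by exactly one.

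Let $w\in V$, and let $v$ realise the maximum defining $H_z(w)$. At most one neighbour of $w$ is closer to $v$ than $w$ is, and $H_z$ is larger at all the others. So $H_z$ decreases along at most one edge leaving $w$.

The function $H_z$ takes integer values and is bounded below by $-7\abs z$, so it attains its minimum at some vertex $f(z)$. Along a geodesic starting at $f(z)$, it increases by one at the first step. At each later vertex, the only decreasing edge is the one leading back, so it increases by one at every step.
\end{proof}

\begin{lem}[properties of the retraction]\label{lem:retraction}
The map $f\colon\Z^2\to V$ has the following properties.
\begin{enumerate}
\item For all $z\in\Z^2$ and $v\in V$, we have $\abs{f(z)-z}\le8\abs{z-v}$. In particular, $f$ is the identity on~$V$.
\item If $\abs{z-z'}=1$, then $d(f(z),f(z'))\le7$.
\item The graph of $f$ is $3$-automatic.
\item For each $y$, and all sufficiently large $n$, we have $f(x+3^n,y)=f(x,y)+3^ne_1$ for every $x$. The same holds with the coordinates exchanged.
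\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $R=\abs{z-v}$. We have $H_z(v)\le6R$ by \eqref{eq:bound}, and $H_z(f(z))\ge d(f(z),v)-7R$ by definition. Lemma~\ref{lem:minimum} then gives $2d(f(z),v)\le13R$. Hence $\abs{f(z)-z}\le d(f(z),v)+R\le8R$.

(2) The functions $H_z$ and $H_{z'}$ differ by at most $7$. By Lemma~\ref{lem:minimum},
\[
2d(f(z),f(z'))=\big(H_z(f(z'))-H_{z'}(f(z'))\big)+\big(H_{z'}(f(z))-H_z(f(z))\big)\le14.
\]

(3) The condition that $w$ minimises $H_z$ on $V$ is first-order definable from addition, the order, the set $V$ and the graph of $d$. We conclude by Lemma~\ref{lem:vicsek}(2) and Theorem~\ref{thm:buchi}.

(4) Let $z=(x,y)$ and $R=\abs y$. Since $(x,0)\in V$, part (1) shows that $f(z)$ is the unique minimiser of $H_z$ among the vertices $w$ with $\abs{w-z}\le8R$. By \eqref{eq:maximiser}, computing $H_z(w)$ for these $w$ involves only vertices $v$ with $\abs{v-z}\le104R$. The geodesic between two such vertices has length at most $6\cdot112R$, so it stays within distance $680R$ of $z$. Thus, for fixed $y$, the vector $f(z)-z$ depends only on the intersection of $V-z$ with the ball of radius $680R$ about the origin. If $3^n/2>681R$, then this intersection is unchanged when $z$ is replaced by $z+3^ne_1$, by Lemma~\ref{lem:vicsek}(3).
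\end{proof}

We can now complete the construction.

\begin{proof}[Proof of Proposition~\ref{prop:map}]
To an edge path in $V$ we associate a word, by reading $\alpha^{\pm1}$ for a step $\pm e_1$ and $\beta^{\pm1}$ for a step $\pm e_2$. Since $V$ is a tree, the resulting element of $F$ depends only on the endpoints of the path. The word is reduced exactly when the path is a geodesic.

Let $u(z)$ be the element read from $0$ to $f(z)$. The coordinate axes lie in $V$ and are fixed by $f$, so $u(x,0)=\alpha^x$ and $u(0,y)=\beta^y$. The element $u(z)^{-1}u(z+e_i)$ is read from $f(z)$ to $f(z+e_i)$. It has length at most $7$, by Lemma~\ref{lem:retraction}(2), so $c$ has finitely many colours.

This element equals the reduced word with steps $g_1,\dots,g_m$ if and only if
\[
f(z)+g_1+\dots+g_j\in V\ \text{ for all }j\le m,\qquad\text{and}\qquad f(z)+g_1+\dots+g_m=f(z+e_i).
\]
By Lemma~\ref{lem:retraction}(3) and Theorem~\ref{thm:buchi}, this condition defines a $3$-automatic set of points $z$. Hence $c$ is $3$-automatic.

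Finally, let $z$ range over the row at height $y$, and let $m\le7$. By Lemma~\ref{lem:retraction}(1), the points $f(z)+g_1+\dots+g_j$ have height at most $9\abs y+7$ in absolute value. Lemmas~\ref{lem:vicsek}(3) and~\ref{lem:retraction}(4) then show that the displayed condition is invariant under $z\mapsto z+3^ne_1$, once $n$ is large enough in terms of $y$. So every row of $c$ is periodic, and by symmetry so is every column.
\end{proof}

\section{Applications and questions}\label{sec:applications}

\subsection{Failure of stabilisation}
The stabilisation property of \cite[Section~3]{HMS} requires, in particular, that the pointwise stabilisers of an increasing sequence of segments, with lengths tending to infinity, be eventually constant.

\begin{proof}[Proof of Corollary~\ref{corintro:stabilisation}]
We identify the plane spanned by $a$ and $b$ with $\R^2$. It projects to a line $L\subset T$, parametrised by the first coordinate, and $a$ translates $L$ by $P$.

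Let $n\ge1$. By Lemma~\ref{lem:rows}, there is $m\ge1$ such that the labelling of the strip $[-n,n]\times\R$ is invariant under translation by $(0,mP)$. By uniqueness of lifts, $b^m$ acts on the strip as this translation. So it fixes the segment $[-n,n]\subset L$ pointwise.

Now fix $m\ge1$, and suppose that $b^m$ fixes the segment of $L$ between $0$ and $nP$, for some $n\in\Z$. Then $b^m$ sends the horizontal segment from $(0,0)$ to $(nP,0)$ to a path starting at $(0,mP)$, which crosses the same hyperplanes in the same order. At any vertex of $\widetilde X$, at most one edge is dual to a given hyperplane. This path is therefore the horizontal segment from $(0,mP)$ to $(nP,mP)$. It follows that $a^{-n}b^ma^n$ is represented by an edge loop of length $mP$. There are finitely many such loops, and the elements $a^{-n}b^ma^n$ are pairwise distinct. So $b^m$ fixes only a bounded part of $L$.

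If the pointwise stabilisers of the segments $[-n,n]$ were eventually constant, some non-trivial power of $b$ would fix all of $L$. Hence the stabilisation property fails.
\end{proof}

\subsection{Lifting flats}
Superposing two deterministic labellings gives a deterministic labelling. This lets us transfer Theorem~\ref{thmintro:free} to other flats.

\begin{proof}[Proof of Corollary~\ref{corintro:lift}]
Let $\psi\colon\R^2\to Y$ be a flat with periodic axes, and let $\lambda$ be the labelling from the proof of Theorem~\ref{thmintro:free}. The labelling $\mu=(\lambda_\psi,\lambda)$ is deterministic, and has $M$-periodic axes for some $M\ge1$. The map $\psi$ respects the identifications defining $X_\mu$, so it factors through a cubical map $X_\mu\to Y$. By Lemma~\ref{lem:complex}, the complex $X_\mu$ is non-positively curved and the plane lifts isometrically. By Lemma~\ref{lem:cocycle}, there is a homomorphism $\pi_1X_\mu\to F$ sending the two loops along the axes to $\alpha^M$ and $\beta^M$. These loops therefore span a free anti-torus.
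\end{proof}

\subsection{Questions}
Lemma~\ref{lem:cocycle} relies on the fact that every square of $X_\lambda$ occurs in a single plane. If one adds squares so as to make the universal cover a product of trees, there is no reason for the homomorphism $\phi$ to extend. The case studied by Rattaggi \cite{Rattaggi} is thus not settled here.

\begin{question}
Does some cocompact lattice in a product of two locally finite trees contain a free anti-torus?
\end{question}

The complex of Theorem~\ref{thmintro:free} may also contain other anti-tori, about which $\phi$ gives no information.

\begin{question}
Is there a compact non-positively curved square complex that contains an anti-torus, and whose fundamental group satisfies the power alternative?
\end{question}

\end{document}
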